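\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[GKZ systems via topological recursion]{Reconstructing GKZ systems in several variables via topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
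Fuji, Iwaki, Manabe and Satake recovered the GKZ equation of a linear section of projective space from its classical limit by the topological recursion. We extend their theorem to every GKZ system with generic equivariant parameters. This covers toric complete intersections of any Picard rank and any degrees, Fano or not. The spectral curve is a slice of the classical limit and may have positive genus. For an explicit integration divisor, its wave function, completed by theta functions, satisfies the GKZ equations in all the variables. These equations generate its annihilator, and in the toric case it is the $\hbar$-expansion of Givental's $I$-function. The theta functions are needed exactly when the genus is positive, and the genericity assumption cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The hypergeometric systems of Gel'fand, Kapranov and Zelevinsky (GKZ) \cite{GKZ} are the differential equations of mirror symmetry for toric complete intersections. They annihilate both Givental's $I$-function \cite{Giv} and the oscillatory integrals of the mirror Landau-Ginzburg model. They depend on a parameter $\hbar$, and the limit $\hbar\to0$ turns them into an algebraic variety. The topological recursion of Eynard and Orantin \cite{EO} runs in the opposite direction. It attaches to a curve a formal series in $\hbar$, the \emph{wave function}, which is expected to solve a quantization of the curve, called a \emph{quantum curve}. One may ask whether the recursion undoes the classical limit of a GKZ system.

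Fuji, Iwaki, Manabe and Satake \cite[Theorem 1.1]{FIMS} showed that it does for an intersection of $n<N$ hyperplanes in $\CP^{N-1}$. They used the quantization theorem of Bouchard and Eynard \cite{BE}. They also wrote down the equations for hypersurfaces of higher degree, but proved the reconstruction only in degree one.

More is now known for rational curves. The Gauss equation and its confluences are reconstructed in \cite{IKT}, using divisors with complex coefficients, and further generalized hypergeometric equations appear in \cite{BCU}. The $x$-$y$ duality \cite{ABDKS1,ABDKS2,ABDKS3} gives an efficient way to compute quantum curves \cite{We,HS}, and we expect it to give another proof of the one-variable case below. In positive genus the wave function has to be completed by theta functions \cite{EM,BoE1,ABDKS4}. The resulting quantum curves \cite{Iw,EG,EGMO} have apparent singularities in general. For certain curves of genus one, Guo and Zhang \cite{GZ} remove these at the price of an $\hbar$-corrected coefficient. To our knowledge, the reconstruction of GKZ systems in several variables has not been addressed.

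\subsection{Main result: GKZ systems as quantum curves}

Let $Q_1,\dots,Q_N$ be vectors generating $\Z^r$. Let $\bm w\in\C^N$ be the equivariant parameters and $\bm\kappa\in\C^N$ a vector of shifts. On functions of $\bm x\in(\C^*)^r$ put $\widehat y_j=\hbar x_j\,\partial/\partial x_j$ and $\widehat\ell_i=Q_i\cdot\widehat{\bm y}-w_i-\kappa_i\hbar$. The \emph{GKZ system} consists of the operators
\begin{equation}\label{GKZ}
\Box_{\bm d}=\prod_{d_i>0}\prod_{k=0}^{d_i-1}(\widehat\ell_i-k\hbar)-\bm x^{\bm d}\prod_{d_i<0}\prod_{k=0}^{-d_i-1}(\widehat\ell_i-k\hbar),
\qquad \bm d\in\Z^r,\quad d_i:=Q_i\cdot\bm d .
\end{equation}
Its classical limit is parametrized by
\begin{equation}\label{Horn}
x_j=\prod_{i=1}^N\ell_i^{\,Q_{ij}},\qquad \ell_i=Q_i\cdot\bm y-w_i\neq0 .
\end{equation}
Fixing $\bm x'=(x_2,\dots,x_r)$ cuts out the \emph{GKZ curve} $\Sigma$, on which we write $x=x_1$ and $y=y_1$. Let $C$ be a connected component of its smooth compactification, and let $\gen$ be the genus of $C$. We set
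\begin{equation}\label{K}
\Delta=\prod_{i}\ell_i\cdot\det\Big(\sum_i\frac{Q_iQ_i^{T}}{\ell_i}\Big),
\qquad
K=\frac12\dv\Big(\frac{dx}{\Delta}\Big)+\sum_i\kappa_i\dv(\ell_i).
\end{equation}
The integration divisor is $D=[z]+K-Z$, where $Z$ is a general effective divisor of degree $\gen$. The wave function $\psi_D$ is defined in Section \ref{sec:wave}, together with its normalization $\Psi$ at a \emph{base point} of $C$. The curve, the divisor and the theta characteristic are all independent of $\hbar$.

\begin{thm}[Theorems \ref{thm:osc}, \ref{thm:PDE}, \ref{thm:I}]\label{main}
Let $Q_1,\dots,Q_N$ and $\bm\kappa$ be arbitrary, and let $(\bm w,\bm x')$ be generic.
\begin{itemize}
\item[(i)] Up to a factor independent of $z$, the wave function $\psi_D$ is the saddle point expansion of the mirror oscillatory integral.
\item[(ii)] Suppose that $C$ has a base point, which can always be arranged by a monomial change of $\bm x$. As a function of all of $x_1,\dots,x_r$, the normalized wave function satisfies $\Box_{\bm d}\Psi=0$ for every $\bm d\in\Z^r$. These operators generate its annihilator in $\C(\bm x,\hbar)\langle\widehat{\bm y}\rangle$.
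\item[(iii)] For a complete intersection in a smooth projective toric variety, with $x_1$ along an ample class, each torus fixed point gives a base point. Up to a constant, $\Psi$ is then the $\hbar$-expansion of the $I$-function restricted to that point.
\end{itemize}
\end{thm}

When $\gen=0$ there are no theta functions. In particular we obtain all the equations considered in \cite{FIMS}.

\begin{cor}\label{cor:deg}
Let $l_1,\dots,l_n\ge1$ with $\sum_al_a<N$. For generic $\bm w,\bm\lambda$, consider the curve $x=\prod_{i=0}^{N-1}(z-w_i)/\prod_a(l_az-\lambda_a)^{l_a}$, $y=z$, in $\C^*\times\C$. Its wave function, in the sense of \cite{FIMS}, for the divisor
\[
D=[z]-[\infty]-\sum_{a=1}^n\frac{l_a-1}{2}\big([\lambda_a/l_a]-[\infty]\big)
\]
is annihilated by $\prod_i(\widehat y-w_i)-x\prod_a\prod_{m=1}^{l_a}(l_a\widehat y-\lambda_a+m\hbar)$.
\end{cor}

For $l_a=1$ this is the divisor of \cite{FIMS}. That paper also allows degenerate parameters in degree one, by means of the global recursion, whereas we work with generic parameters throughout. Proposition \ref{nogo} and Example \ref{degenerate} show that neither the theta functions nor the genericity can be removed from Theorem \ref{main}. All our statements concern formal series in $\hbar$.

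\subsection{Method}

We do not derive the operators \eqref{GKZ} from the recursion. Instead we show that the wave function and the saddle point expansion have the same local behavior at every point of $C$, and conclude by Liouville's theorem. At a ramification point, both are Fourier transforms of holomorphic series. This is a local form of the Fourier duality in \cite{ABDKS1,We}, in the spirit of \cite{KS}. Our proof of it turns the loop equations into a linear system, as in \cite{BE,EG}. The idea of comparing a saddle point expansion with a theta-completed wave function comes from the conjecture of Borot and Eynard on knots \cite{BoE2}.

The step specific to GKZ systems is Proposition \ref{prop:punct}: the coefficients of the saddle point expansion have no poles at the punctures of $C$. It holds with no positivity assumption on the $Q_i$, and it includes the conifold points of Calabi-Yau models.

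\subsection{Plan of the paper}

Section \ref{sec:GKZ} treats the oscillatory integral and the GKZ curve. Section \ref{sec:TR} defines the wave function. Theorem \ref{main} is proved in Section \ref{sec:proof}. Section \ref{sec:ex} contains the examples and the two negative results. The local analysis is carried out in Appendix \ref{appA} for the punctures and in Appendix \ref{appB} for the ramification points.

\section{GKZ systems and oscillatory integrals}\label{sec:GKZ}

\subsection{Toric complete intersections}\label{sec:toric}

Let $X$ be a smooth projective toric variety with $H^2(X,\Z)=\Z^r$, and let $\rho_1,\dots,\rho_n$ be the classes of line bundles on $X$. Each toric divisor contributes its class $Q_i$, its weight $w_i$ and the shift $\kappa_i=0$. Each line bundle contributes
\[
(Q,w,\kappa)=(-\rho_a,-\lambda_a,1).
\]
After the change of signs $\bm x^{\bm d}\mapsto(-1)^{\sum_a\rho_a\cdot\bm d}\bm x^{\bm d}$, the operators \eqref{GKZ} are those of the corresponding complete intersection. For $X=\CP^{N-1}$, the operator $\Box_1$ is the one in Corollary \ref{cor:deg}.

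In general, let $A$ be a matrix whose rows form a basis of the integer relations among the $Q_i$. The substitution $f\mapsto\prod_ic_i^{-w_i/\hbar-\kappa_i}\,f(\prod_i(\hbar c_i)^{Q_i})$ identifies \eqref{GKZ} with the $A$-hypergeometric system in the variables $c_i$, with parameter $-A(\bm w/\hbar+\bm\kappa)$. Every $A$-hypergeometric system, confluent or not, arises in this way.

\subsection{The saddle point expansion}

Put $t_j=\log x_j$ and $V=\{\bm s\in\C^N:\sum_is_iQ_i=0\}$. The mirror oscillatory integral is
\begin{equation}\label{osc}
\int\e^{W(\bm u)/\hbar}\prod_iu_i^{\kappa_i}\;\mathrm{vol},\qquad W(\bm u)=\sum_i(u_i+w_i\log u_i).
\end{equation}
It is taken in $Y_{\bm x}=\{\bm u\in(\C^*)^N:\prod_iu_i^{Q_i}=\bm x\}$, with the invariant volume form. We regard oscillatory integrals as formal Gaussian integrals at a nondegenerate critical point. These obey the usual rules: change of variables, differentiation in parameters, integration by parts, Fubini's theorem and Fourier inversion.

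The critical points of $W$ on $Y_{\bm x}$ are the points $\bm u=\bm\ell(\bm y)$ of \eqref{Horn}. Substituting $u_i=\ell_i\e^{s_i}$ with $\bm s\in V$ gives
\begin{equation}\label{Taylor}
W=W(\bm\ell)+\sum_i\ell_i(\e^{s_i}-1-s_i).
\end{equation}
By the Cauchy-Binet formula,
\begin{equation}\label{CB}
\Delta=\sum_{|\sigma|=r}\det(Q_i)_{i\in\sigma}^2\prod_{j\notin\sigma}\ell_j .
\end{equation}
The Pl\"ucker coordinates of $V$ are the complementary minors of $(Q_i)$. So, up to a constant, $\Delta$ is the discriminant of the form $\sum_i\ell_is_i^2$ on $V$. Where $\Delta\ne0$, the expansion of \eqref{osc} is therefore a constant times a power of $\hbar$ times
\begin{equation}\label{Phi}
\Phi=\exp\Big(\sum_{m\ge0}\hbar^{m-1}S_m\Big),\qquad S_0=W(\bm\ell),\qquad \e^{S_1}=\Delta^{-1/2}\prod_i\ell_i^{\kappa_i}.
\end{equation}
Here $S_m\in\C[\bm\ell,\Delta^{-1}]$ for $m\ge2$, and $dS_0=\sum_jy_j\,dt_j$. The matrix $H=\sum_iQ_iQ_i^T/\ell_i$ is the Jacobian $\partial\bm t/\partial\bm y$, so $\Phi$ is locally a function of $\bm x$.

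\begin{lemm}\label{lem:Phi}
The series $\Phi$ satisfies $\Box_{\bm d}\Phi=0$ for all $\bm d$. If $(f_0+\hbar f_1+\cdots)\Phi$ is also a solution, then all $f_k$ are constant.
\end{lemm}

\begin{proof}
Write $u_i=c_i\e^{s_i}$ with $\prod_ic_i^{Q_i}=\bm x$. On functions of $\bm x$ we have $Q_i\cdot\widehat{\bm y}=\hbar c_i\partial_{c_i}$. Hence $\prod_{k=0}^{n-1}(\widehat\ell_i-k\hbar)$ inserts $u_i^n$ into \eqref{osc}. The first claim follows from $\prod_iu_i^{d_i}=\bm x^{\bm d}$. For a function $f$ we have
\[
\Phi^{-1}\Box_{\bm d}(f\Phi)=\hbar\,\big(\bm d^TH\nabla_{\bm t}f\big)\prod_{d_i>0}\ell_i^{d_i}+O(\hbar^2).
\]
Since $H$ is invertible, $f_0$ is constant. Subtract $f_0\Phi$ and repeat.
\end{proof}

\subsection{GKZ curves}

From now on $t=t_1$ and $\omega=y\,dt$. Let $Q_i'\in\Z^{r-1}$ be $Q_i$ with its first entry deleted, and let $\Delta'$ be the polynomial \eqref{CB} for the $Q_i'$. We call the points added to $\Sigma$ in its smooth compactification \emph{punctures}.

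\begin{prop}\label{prop:curve}
The following hold for $(\bm w,\bm x')$ in a dense Zariski open set.
\begin{itemize}
\item[(U1)] $\Sigma$ is a smooth nonempty curve, and $x$ and $y$ are nonconstant on each component. The form $dx/\Delta$ has no zeros or poles on $\Sigma$. The zeros of $dx$ on $\Sigma$ are simple, and $dy$ and $\Delta'$ do not vanish there.
\item[(U2)] The compactified curves form a smooth family in which the punctures do not collide. The orders of the $\ell_i$ at the punctures are locally constant.
\item[(U3)] At a puncture $b$ with $x(b)\neq0,\infty$, the form $\omega$ has a pole, and the order of $y$ is locally constant.
\end{itemize}
\end{prop}

\begin{proof}
The space of all $(\bm w,\bm y)$ with $\ell_i\ne0$ is isomorphic to $(\C^*)^N\times\C^r$ through $(\bm\ell,\bm y)$. Its map to $(\bm w,\bm x')$ is dominant, because $\Delta\not\equiv0$. The polynomials $\Delta$ and $\Delta'$ are nonzero and of degree at most one in each $\ell_i$, so they are squarefree. By generic smoothness, a general fiber $\Sigma$ is smooth, $dt_2,\dots,dt_r$ are independent along it, and $\Delta$ and $\Delta'$ have only simple zeros on it. The form
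\[
\Omega=\frac{dy_1\wedge\dots\wedge dy_r}{\prod_i\ell_i\;dt_2\wedge\dots\wedge dt_r}
\]
has no zeros or poles on $\Sigma$. With a suitable sign it satisfies $dt=\Delta\Omega$ and $dy=\Delta'\Omega$. At a zero of $\Delta$, a tangent vector $\bm k\neq0$ of $\Sigma$ lies in $\ker H$. As $H$ is symmetric, $\bm k$ is also a relation among the rows of $H$. The last $r-1$ rows are independent, so $k_1\ne0$. Thus $dy\neq0$ there, which proves (U1).

Property (U2) and the constancy of the order of $y$ follow by spreading out the smooth compactification of the generic fiber. Finally, on $\Sigma$ we have $\omega=\sum_i(\ell_i+w_i)\,d\ell_i/\ell_i$, whose residue at a puncture $b$ is $\sum_iw_i\ord_b\ell_i$. The vector $(\ord_b\ell_i)_i$ is nonzero, since otherwise $b$ would lie in $\Sigma$, and it takes finitely many values. So the residue is nonzero for $\bm w$ outside finitely many hyperplanes.
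\end{proof}

By \emph{generic} we mean that (U1)--(U3) hold near the given parameters. In statements about base points and annihilators we also remove finitely many hyperplanes in the space of $\bm w$. We write $R$ for the set of zeros of $dx$ in $\Sigma\cap C$. Punctures never belong to $R$, even when $x$ is ramified there. By (U1), the divisor $K$ is supported at the punctures. Its degree is $\gen-1$.

If $\{Q_i\}_{i\in\sigma}$ is a basis of $\mathbb Q^r$, let $\bm y_\sigma$ be the solution of $\ell_i=0$, $i\in\sigma$. For generic $\bm w$ the other $\ell_j$ do not vanish there, and so $\Delta(\bm y_\sigma)\neq0$ by \eqref{CB}.

\begin{defi}
A puncture $b$ is a \emph{base point} in either of the following cases.
\begin{itemize}
\item[(B1)] Every $\ell_i$ has a pole at $b$, and $x(b)\in\{0,\infty\}$.
\item[(B2)] $\bm y(b)=\bm y_\sigma$ for some $\sigma$.
\end{itemize}
\end{defi}

\begin{lemm}\label{lem:base}
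If $(1,0,\dots,0)=\sum_{i\in\sigma}c_iQ_i$ with all $c_i>0$, then $\Sigma$ has a puncture with $\bm y=\bm y_\sigma$. This condition can always be achieved by a change of basis of $\Z^r$.
\end{lemm}

\begin{proof}
Write $Q_j=\sum_{i\in\sigma}m_{ji}Q_i$ and put $q_i=\ell_i\prod_{j\notin\sigma}\ell_j^{m_{ji}}$ for $i\in\sigma$. These are local coordinates at $\bm y_\sigma$, and $\bm t=\sum_{i\in\sigma}Q_i\log q_i$. For fixed $\bm x'$ this gives $\log q_i=c_it+\mathrm{const}$, which defines an arc in $\Sigma$ tending to $\bm y_\sigma$ as $\mathrm{Re}\,t\to-\infty$. For the last claim, extend a primitive vector in the open cone of $\{Q_i\}_{i\in\sigma}$ to a basis.
\end{proof}

\subsection{Asymptotics of the coefficients}

We need a second expression for $\Phi$. Where $dy\neq0$, write $t=T(y)$ and $S_0'=S_0-yt$, so that $dS_0'/dy=-T$. For a series $a$ in $\hbar$ define
\begin{equation}\label{F}
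\cF[a](z)=\hbar^{-1/2}\int\e^{(t(z)\eta+S_0'(\eta))/\hbar}\,a(\eta)\,d\eta ,
\end{equation}
expanded at the critical point $\eta=y(z)$.

Let $\Phi'=\exp(\sum_m\hbar^{m-1}S_m')$ be the series \eqref{Phi} for the vectors $Q_i'$ and the parameters $w_i'=w_i-Q_{i1}y$. This system has the same $\ell_i$, and its leading term is the function $S_0'$ above. Its integral runs over $\bigcup_xY_{\bm x}$ and has exponent $(W-yt)/\hbar$. By Fubini's theorem, $\Phi'$ is the Fourier transform of $\Phi$ in the variable $t$. Inversion gives, where $\Delta\Delta'\ne0$,
\begin{equation}\label{PhiF}
\Phi=\mathrm{const}\cdot\cF[a'],\qquad a'=\exp\Big(\sum_{m\ge1}\hbar^{m-1}S_m'\Big).
\end{equation}

\begin{prop}\label{prop:punct}
For $m\ge2$, the function $S_m$ is holomorphic on $C\setminus R$, including all the punctures. Its value at a base point does not depend on $\bm x'$, and it is zero in case {\rm (B1)}.
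\end{prop}

The proof is given in Appendix \ref{appA}.

\section{Wave functions and topological recursion}\label{sec:TR}

\subsection{Topological recursion}

Choose a symplectic basis $\mathcal A_j,\mathcal B_j$ of cycles on $C$ avoiding $R$. Let $\bm v=(v_1,\dots,v_\gen)$ be the normalized holomorphic differentials, $\tau$ the period matrix, and $B$ the Bergman kernel with vanishing $\mathcal A$-periods. Thus $\oint_{\mathcal B_j}B=2\pi\ii v_j$. Near $p\in R$, let $\bar z$ be the other point with $x(\bar z)=x(z)$. Starting from $\omega^{(0)}_1=\omega$ and $\omega^{(0)}_2=B$, the recursion \cite{EO} defines
\[
\omega^{(g)}_{n+1}(z_0,\bm z)=\sum_{p\in R}\mathop{\rm Res}_{z=p}\frac{\frac12\int_{\bar z}^zB(\cdot,z_0)}{\omega(z)-\omega(\bar z)}\;\mathcal Q^{(g)\circ}_n(z;\bm z),
\]
where
\[
\mathcal Q^{(g)}_n(z;\bm z)=\omega^{(g-1)}_{n+2}(z,\bar z,\bm z)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=\{1,\dots,n\}}}\omega^{(g_1)}_{|I|+1}(z,\bm z_I)\,\omega^{(g_2)}_{|J|+1}(\bar z,\bm z_J)
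\]
and $\circ$ omits the terms containing $\omega^{(0)}_1$. We use the following standard facts \cite{EO,BEO}.
\begin{itemize}
\item[(T1)] For $2g-2+n>0$, $\omega_n^{(g)}$ is symmetric. It is a finite sum of products of meromorphic $1$-forms that have poles only in $R$, no residues, and vanishing $\mathcal A$-periods.
\item[(T2)] (Loop equations.) For all $g,n\ge0$ and $z_1,\dots,z_n\notin R$, both
\[
\frac{\omega^{(g)}_{n+1}(z,\bm z)+\omega^{(g)}_{n+1}(\bar z,\bm z)}{dt(z)}
\qquad\text{and}\qquad
\frac{\mathcal Q^{(g)}_n(z;\bm z)}{dt(z)^2}
\]
are holomorphic functions of $t(z)$ near each $p\in R$.
\end{itemize}

\subsection{The wave function}\label{sec:wave}

Let $Z$ be an effective divisor of degree $\gen$ in $(\Sigma\cap C)\setminus R$ with $H^0(C,\mathcal O(Z))=\C$. A general one will do. Write
\[
D=[z]+K-Z=[z]+\sum_b\nu_b[b].
\]
Let $\gamma_z$ be a $1$-chain in $C\setminus R$ with complex coefficients and boundary $D$, in which only the endpoint $z$ moves. The contribution $P(z)$ of $\omega^{(0)}_2$ is defined up to a constant by
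\begin{equation}\label{P}
d\log P(z)=\lim_{z'\to z}\Big(\int_{\gamma_z}B(\cdot,z')-\frac{dx(z')}{x(z')-x(z)}\Big).
\end{equation}
In a local coordinate $\zeta$ at any point $b$ of $C$, it follows that
\begin{equation}\label{Ploc}
P=\zeta^{\nu_b}(dx/d\zeta)^{-1/2}\times\text{unit}.
\end{equation}

\begin{defi}
For $\bm\epsilon,\bm\varphi\in\C^\gen$, the wave function is $\psi_D=\e^{S_0/\hbar}P\,\Theta$, where $S_0=\int^z\omega$ and
\begin{multline}\label{Theta}
\Theta(z)=\sum_{\bm m\in\Z^\gen+\bm\epsilon}\exp\bigg[\pi\ii\,\bm m^T\tau\bm m+2\pi\ii\,\bm m\cdot\Big(\int_{\gamma_z}\bm v+\bm\varphi\Big)\\
+\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_{\gamma_z+\bm m\cdot\mathcal B}\!\cdots\int_{\gamma_z+\bm m\cdot\mathcal B}\omega_n^{(g)}\bigg].
\end{multline}
\end{defi}

Each coefficient of $\hbar$ is a convergent sum of a Gaussian times a polynomial in $\bm m$. The leading coefficient $\Theta_0$ is a theta function with characteristic $(\bm\epsilon,\bm\varphi)$. This is the wave function of \cite{EM,BoE1}, with the periods of $\omega/\hbar$ absorbed into the characteristic.

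\begin{remark}\label{rem:genus0}
For $\gen=0$ the sum \eqref{Theta} has a single term. Then $\psi_D$ is the wave function of \cite{FIMS} multiplied by $\prod_{x(b)\ne\infty}(x-x(b))^{\nu_b}$. The two coincide if $K$ is supported over $x=\infty$.
\end{remark}

\begin{lemm}\label{lem:theta}
There is a characteristic $(\bm\epsilon,\bm\varphi)$ for which $\Theta_0$ has zero divisor $Z$ and $P\Theta_0$ is a nonzero constant multiple of $\e^{S_1}$. The coefficients of $\Theta/\Theta_0$ are then meromorphic functions on $C$, whose poles outside $R$ are bounded by $Z$.
\end{lemm}

\begin{proof}
Continue $z$ along a loop homologous to $\bm n'\cdot\mathcal A+\bm n\cdot\mathcal B$. By (T1) and the shift $\bm m\mapsto\bm m+\bm n$, the whole series $\Theta$ is multiplied by
\[
\exp\Big[2\pi\ii\,\bm\epsilon\cdot\bm n'-\pi\ii\,\bm n^T\tau\bm n-2\pi\ii\,\bm n\cdot\Big(\int_{\gamma_z}\bm v+\bm\varphi\Big)\Big].
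\]
This factor is independent of $\hbar$, and the coefficients of $\Theta$ are holomorphic outside $R$. So the second claim follows from the first.

Up to a nonzero constant, $\Theta_0=\e^{2\pi\ii\bm\epsilon\cdot\int_{\gamma_z}\bm v}\,\theta(\int_{\gamma_z}\bm v+\bm\varphi+\tau\bm\epsilon)$. Since $Z$ is nonspecial, Riemann's theorem \cite[II.3]{Mu} provides a value of $\bm\varphi+\tau\bm\epsilon$ for which the zero divisor is $Z$. Along the loop above, $d\log P$ changes by $2\pi\ii\,\bm n\cdot\bm v$ and $d\log\Theta_0$ by the opposite amount. Hence $d\log(P\Theta_0\e^{-S_1})$ is single-valued. By \eqref{K}, \eqref{Phi} and \eqref{Ploc} it has no poles, so it is a combination of the $v_j$. We make it vanish by varying $\bm\epsilon$ with $\bm\varphi+\tau\bm\epsilon$ fixed.
\end{proof}

We always use this characteristic. It remains to fix the constants of integration, which matter once $\bm x'$ varies.

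\begin{defi}
The wave function \emph{normalized at a base point} $b$ is
\begin{equation}\label{Psi}
\Psi=\e^{S_0/\hbar+S_1}\;\frac{(\Theta/\Theta_0)(z)}{(\Theta/\Theta_0)(b)},
\end{equation}
with $S_0$ and $S_1$ as in \eqref{Phi}.
\end{defi}

Thus $\Psi$ is $\psi_D$ times a factor independent of $z$, and the terms of positive order in $\log\Psi$ vanish at $b$. When $\bm x'$ varies, $b$ is continued along with the curve.

\subsection{Behavior at the ramification points}

Let $p\in R$. By (U1), $y$ is a local coordinate at $p$. Let $\mathcal K$ be the field of meromorphic germs at $p$. Expanding \eqref{F} gives
\[
\cF[a]=\mathrm{const}\cdot\e^{S_0/\hbar}(dt/dy)^{-1/2}\big(a+\hbar E_1a+\hbar^2E_2a+\cdots\big),
\]
where the $E_k$ are differential operators with coefficients in $\mathcal K$. So every element of
\[
\mathcal W=\e^{S_0/\hbar}(dt/dy)^{-1/2}\,\mathcal K[[\hbar]]
\]
equals $\cF[a]$ for a unique $a=\sum_m\hbar^ma_m\in\mathcal K[[\hbar]]$, which we call its \emph{amplitude}. The element is \emph{regular at $p$} if all $a_m$ are holomorphic at $p$.

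\begin{prop}\label{prop:reg}
The wave function $\psi_D$ is regular at every $p\in R$.
\end{prop}

The proof, which uses only (T1) and (T2), is given in Appendix \ref{appB}.

\section{GKZ systems as quantum curves}\label{sec:proof}

\subsection{Relation to the oscillatory integrals}

\begin{thm}\label{thm:osc}
For generic parameters, $\psi_D=c(\hbar)\,\Phi$ on $C$, where $c(\hbar)\in\C[[\hbar]]^\times$ does not depend on $z$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:theta},
\[
\psi_D/\Phi=\mathrm{const}\cdot(\Theta/\Theta_0)\exp\Big(-\sum_{m\ge2}\hbar^{m-1}S_m\Big).
\]
By the same lemma and Proposition \ref{prop:punct}, the coefficients of this series are meromorphic functions on $C$ whose poles outside $R$ are bounded by $Z$. The leading one is a nonzero constant. Suppose that
\[
\psi_D/\Phi=c(\hbar)+\hbar^mf+O(\hbar^{m+1})
\]
for a polynomial $c(\hbar)$ with constant coefficients.

Let $p\in R$. Since $\Delta'(p)\ne0$, the amplitude $a'$ in \eqref{PhiF} is holomorphic at $p$, and its leading term $\e^{S_1'}$ is a unit. So $\Phi$ is regular at $p$. By Proposition \ref{prop:reg}, so is $\hbar^{-m}(\psi_D-c(\hbar)\Phi)$. The leading term of its amplitude is a nonzero constant times $f\e^{S_1'}$, and hence $f$ is holomorphic at $p$. Therefore $f\in H^0(C,\mathcal O(Z))=\C$. Induction on $m$ completes the proof.
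\end{proof}

\subsection{The equations in all variables}

Away from $R$, the coordinate $x(z)$ and the parameters $\bm x'$ make $\Psi$ a local function of $\bm x$. Let $\mathcal D=\C(\bm x,\hbar)\langle\widehat{\bm y}\rangle$ be the ring of differential operators with rational coefficients.

\begin{thm}\label{thm:PDE}
For generic parameters and any base point $b$, the series $\Psi$ does not depend on the choice of cycles, of $Z$ or of $\gamma_z$. Its annihilator in $\mathcal D$ is the left ideal $\mathcal I$ generated by the $\Box_{\bm d}$.
\end{thm}

\begin{proof}
Theorem \ref{thm:osc} and \eqref{Psi} give
\begin{equation}\label{PsiPhi}
\Psi=\Phi\cdot\exp\Big(-\sum_{m\ge2}\hbar^{m-1}S_m(b)\Big),
\end{equation}
which proves the first claim. By Proposition \ref{prop:punct}, the last factor is independent of all of $x_1,\dots,x_r$. Lemma \ref{lem:Phi} then gives $\Box_{\bm d}\Psi=0$, so there is a surjection $\mathcal D/\mathcal I\to\mathcal D\Psi$. We compare dimensions over $\C(\bm x,\hbar)$.

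Let $a_1,\dots,a_N$ be the columns of $A$, and let $\mu$ be the normalized volume of the convex hull of $0,a_1,\dots,a_N$. By Adolphson's theorem \cite[Corollary 5.20]{Ad}, an $A$-hypergeometric system with nonresonant parameter has rank $\mu$. For generic $\bm w$, the vector $A\bm w$ lies in no proper subspace spanned by some of the $a_i$. So the parameter $-A(\bm w/\hbar+\bm\kappa)$ is nonresonant for all but countably many $\hbar$, and $\dim\mathcal D/\mathcal I=\mu$.

The fiber of the map $\bm y\mapsto\bm x$ is the solution set of $\sum_ia_iu_i=-A\bm w$ in the torus $Y_{\bm x}$. By Bernstein's theorem \cite{Be}, there are $\mu$ solutions, counted with multiplicity, provided that the system truncated to each proper face of the polytope has none. For faces not containing $0$ this holds because $\bm x$ is generic. For the other faces it holds by the condition on $A\bm w$. Hence $\C(\bm y)$ has degree $\mu$ over $\C(\bm x)$. Choose a basis consisting of monomials $\bm y^\alpha$. The $\mu$ series $\widehat{\bm y}^\alpha\Psi=(\bm y^\alpha+O(\hbar))\Psi$ are linearly independent over $\C(\bm x,\hbar)$. So $\dim\mathcal D\Psi\ge\mu$, and the surjection is an isomorphism.
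\end{proof}

\subsection{Relation to the $I$-function}

Consider the situation of Section \ref{sec:toric}. A torus fixed point of $X$ corresponds to a set $\sigma$ of toric divisors whose classes form a basis of $\Z^r$ and span a cone containing the ample cone. With our choice of signs, the restriction of the $I$-function \cite{Giv} to this point is
\[
I_\sigma=\bm x^{\bm y_\sigma/\hbar}\sum_{\bm d:\ d_i\ge0\ (i\in\sigma)}\bm x^{\bm d}\prod_{i=1}^N\frac{\prod_{k\le0}\big(\ell_i(\bm y_\sigma)+(k-\kappa_i)\hbar\big)}{\prod_{k\le d_i}\big(\ell_i(\bm y_\sigma)+(k-\kappa_i)\hbar\big)} ,
\]
where common factors are cancelled. It solves \eqref{GKZ}. Under the usual nefness assumptions, Givental's mirror theorem recovers the $J$-function from it.

\begin{thm}\label{thm:I}
Suppose that $(1,0,\dots,0)\in H^2(X,\Z)$ is ample. Normalize $\Psi$ at a base point with $\bm y=\bm y_\sigma$, which exists by Lemma \ref{lem:base}. Then $\Psi=\e^{c_0/\hbar+c_1}I_\sigma$ with constants $c_0,c_1$, where the coefficient of each $\bm x^{\bm d}$ is expanded at $\hbar=0$.
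\end{thm}

\begin{proof}
Let $\{\bm d^{(i)}\}$ be the basis dual to $\{Q_i\}_{i\in\sigma}$. The coordinates in Lemma \ref{lem:base} are $q_i=\bm x^{\bm d^{(i)}}$. The form $d(S_0-\bm y_\sigma\cdot\bm t)=\sum_{i\in\sigma}\ell_i\,dq_i/q_i$ is holomorphic at $\bm q=0$. So are the $S_m$ with $m\ge1$, because $\Delta(\bm y_\sigma)\ne0$ and $\kappa_i=0$ for $i\in\sigma$. By \eqref{PsiPhi},
\[
\Psi=\e^{c_0/\hbar+c_1}\,\bm x^{\bm y_\sigma/\hbar}\sum_{\bm d}f_{\bm d}\,\bm x^{\bm d},\qquad f_{\bm d}\in\C((\hbar)),\quad f_{\bm 0}=1,
\]
where $\bm d$ runs over the same set as in $I_\sigma$. Suppose that $d_i>0$ for some $i\in\sigma$. The equation $\Box_{\bm d^{(i)}}\Psi=0$ expresses $f_{\bm d}$, multiplied by $d_i\hbar$ and by nonzero factors $\ell_j(\bm y_\sigma)+O(\hbar)$ with $j\notin\sigma$, in terms of $f_{\bm d-\bm d^{(i)}}$. So there is only one solution of this form, and it is $I_\sigma$.
\end{proof}

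\section{Examples and sharpness}\label{sec:ex}

\subsection{One variable}

Let $r=1$ and $Q_i\neq0$. Then $C=\CP^1$, $y=z$ and $x=\prod_i(Q_iz-w_i)^{Q_i}$. Conditions (U1)--(U3) hold as soon as the points $w_i/Q_i$ are distinct, the zeros of $dx$ on $\Sigma$ are simple, and $\sum_iQ_i$ and $\sum_iw_i$ are not both zero. Since $dx/\Delta=x\,dz/\prod_i\ell_i$, the divisor is
\begin{equation}\label{D1}
D=[z]-[\infty]+\sum_i\Big(\kappa_i+\frac{Q_i-1}2\Big)\big([w_i/Q_i]-[\infty]\big).
\end{equation}
By Theorem \ref{thm:osc} and Lemma \ref{lem:Phi}, $\Box_1\psi_D=0$, and no normalization is needed. This covers complete intersections of any degrees in weighted projective spaces, for example the equivariant quintic threefold.

\begin{proof}[Proof of Corollary \ref{cor:deg}]
The coefficient in \eqref{D1} is $0$ for $(Q,\kappa)=(1,0)$ and $(1-l_a)/2$ for $(Q,\kappa)=(-l_a,1)$. Since $\sum_al_a<N$, the divisor $K$ is supported over $x=\infty$, so Remark \ref{rem:genus0} applies. A change of the sign of $x$ does not affect the wave function.
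\end{proof}

\subsection{Two variables}

\begin{exam}
Let $X$ be the blow-up of a projective space along a linear subspace of codimension $k\ge2$. Its divisor classes are $Q_0=(1,-1)$, $Q_i=(0,1)$ for $1\le i\le k$, and $Q_j=(1,0)$ for the remaining indices. For fixed $x_2$ the GKZ curve is rational, with coordinate $z=y_2$:
\[
y=z+w_0+\frac1{x_2}\prod_{i=1}^k(z-w_i),\qquad
x=\frac1{x_2}\prod_{i=1}^k(z-w_i)\prod_{j>k}(y-w_j).
\]
Here $dx/\Delta$ is a constant multiple of $dz$, so $D=[z]-[\infty]$. The point $\infty$ is a base point of type (B1). Thus the formula of \cite{FIMS}, with its two leading terms normalized as in \eqref{Phi}, solves the whole system in $(x_1,x_2)$.
\end{exam}

\begin{exam}
Take the Calabi-Yau hypersurface of bidegree $(3,3)$ in $\CP^2\times\CP^2$, and the ample direction $(1,1)$. In the standard coordinates we fix $x_1/x_2$, and the GKZ curve is the plane cubic
\[
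\prod_{i=0}^2(y_1-w_i)=\frac{x_1}{x_2}\prod_{i=0}^2(y_2-\widetilde w_i).
\]
It has genus one, and each of the nine fixed points gives a base point.
\end{exam}

\subsection{What cannot be improved}

\begin{prop}\label{nogo}
Suppose that $\gen>0$. Take any symmetric bidifferential $B$ on $C$ whose only singularity is the standard double pole on the diagonal, and any divisor $[z]+D_0$ of degree zero. Then the wave function without theta completion, $\e^{S_0/\hbar}P\,(1+O(\hbar))$, does not solve the GKZ system, however the constant in $P$ and the higher terms are normalized.
\end{prop}

\begin{proof}
If it did, Lemma \ref{lem:Phi} would give $d\log P=dS_1$, which is single-valued on $C$. By \eqref{P}, $d\log P$ changes by $\oint_cB$ along a cycle $c$. If all $\mathcal A$-periods of $B$ vanish, then $B$ is the normalized kernel and $\oint_{\mathcal B_1}B=2\pi\ii v_1\neq0$. So some period of $B$ is nonzero, a contradiction.
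\end{proof}

The proof is unaffected by the elementary factor in Remark \ref{rem:genus0}.

\begin{exam}\label{degenerate}
Let $r=1$, $Q_1=Q_2=1$, $\bm w=0$ and $\bm\kappa=(a,-a)$. Then $\Box_1=\widehat y^2-a^2\hbar^2-x$. The curve $x=z^2$, $y=z$, the divisor $K$ and the functions $S_0,S_1$ do not depend on $a$. But the equations for different values of $a^2$ have no common nonzero solution. So no procedure with this input can reconstruct the GKZ system for all $\bm w$.
\end{exam}

Special parameters can still be reached as limits. For $m\ge2$ the only denominator of $S_m$ is a power of $\Delta$. Hence the differential of $\log\Psi$, computed for generic $\bm w$, specializes to every $\bm w$ for which $\Delta$ is not identically zero in $\bm y$.

\appendix

\section{Proof of Proposition \ref{prop:punct}}\label{appA}

Let $G$ be the inverse of the form $\sum_i\ell_is_i^2$ on $V$. It is the symmetric $N\times N$ matrix whose columns lie in $V$ and satisfy $\sum_i\ell_iG_{ij}s_i=s_j$ for all $\bm s\in V$. Its entries lie in $\Delta^{-1}\C[\bm\ell]$.

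\begin{lemm}\label{A1}
For $m\ge2$, $S_m$ is a linear combination, with coefficients depending only on $\bm\kappa$, of products of $m-1$ factors $G_{ij}$ and some number of factors $\ell_jG_{ij}$.
\end{lemm}

\begin{proof}
By \eqref{Taylor} and Wick's theorem, $\hbar^{m-1}S_m$ is a finite sum over connected graphs. An edge has weight $-\hbar G_{ij}$. An inner vertex has valence at least three and weight $\ell_j/\hbar$. A leaf has weight $\kappa_j$. So there are $m-1$ more edges than inner vertices. It suffices to assign to each inner vertex an incident edge, in such a way that no edge is used twice.

Choose a spanning tree. If the graph has a leaf, take it as the root. Otherwise some edge lies outside the tree; take one of its endpoints as the root, and assign that edge to it. To every other inner vertex assign the edge of the tree that leads towards the root.
\end{proof}

\begin{lemm}\label{A2}
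Regard $\bm\ell$ as a local function of $(\bm w,\bm t)$. Then
\[
\frac{\partial\log\ell_i}{\partial w_j}=-G_{ij},\qquad
(Q_j\cdot\nabla_{\bm t})\log\ell_i=\delta_{ij}-\ell_jG_{ij}.
\]
\end{lemm}

\begin{proof}
The function $\bm\ell$ is determined by $\sum_iQ_i\log\ell_i=\bm t$ and $\bm\ell+\bm w\in V^\perp$. Let $s_i$ be the derivative of $\log\ell_i$ in question. In the first case, $\bm s\in V$ and $(\ell_is_i+\delta_{ij})_i\in V^\perp$. In the second, $(s_i-\delta_{ij})_i\in V$ and $(\ell_is_i)_i\in V^\perp$. The formulas now follow from the definition of $G$.
\end{proof}

The functions $S_m$ are holomorphic on $\Sigma\setminus R$, where $\Delta\neq0$. Let $b$ be a puncture.

\smallskip
\noindent\emph{Case 1: $x(b)\in\{0,\infty\}$.} Put $e=\ord_bx$ and $\zeta=x^{1/e}$. By (U2), $(\zeta,\bm w,\bm x')$ are local coordinates on the total space of the compactified family, and each $\ell_i$ is a power of $\zeta$ times a unit. In these coordinates $\partial_{t_1}=e^{-1}\zeta\partial_\zeta$. So every derivative of $\log\ell_i$ with respect to $w_j$ or $t_k$ is holomorphic at $b$. By Lemma \ref{A2}, $G_{ij}$ and $\ell_jG_{ij}$ are holomorphic at $b$. By Lemma \ref{A1}, so is $S_m$.

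\smallskip
\noindent\emph{Case 2: $x(b)\ne0,\infty$.} By (U3), $y$ has a pole of some order $e$, and $\zeta=y^{-1/e}$ together with $(\bm w,\bm x')$ is a system of local coordinates. We apply the two lemmas to the system $(Q_i',w_i')$ that defines $\Phi'$. Its derivations $\partial/\partial w_j'$ and $\partial_{t_2},\dots,\partial_{t_r}$ are the derivatives in $\bm w$ and $\log\bm x'$ at fixed $\zeta$. As in Case 1, it follows that $S_m'$ is holomorphic at $b$ for $m\ge2$. Also, $\e^{S_1'}$ is a complex power of $\zeta$ times a unit.

It remains to check that the transform \eqref{PhiF} creates no poles. The argument parallels the treatment of non-special points in \cite{ABDKS3}. Write $t-t(b)=\zeta^k\times\text{unit}$. Since $y\,dt$ has a pole, $1\le k\le e$. Substitute $\eta=y(1+s)$ in \eqref{F}, which replaces $\zeta$ by $\zeta(1+s)^{-1/e}$. The exponent becomes $\hbar^{-1}$ times
\[
S_0-y\int_0^s\big(T(y(1+s'))-T(y)\big)\,ds'=S_0+\zeta^{k-e}\phi(\zeta,s).
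\]
Here $\phi$ is holomorphic near $(0,0)$, vanishes to second order at $s=0$, and satisfies $\partial_s^2\phi(0,0)\ne0$. The series $a'(y(1+s))/\e^{S_1'(y)}$ has coefficients holomorphic in $(\zeta,s)$. Therefore $\Phi/\e^{S_0/\hbar+S_1}$ is a Gaussian expansion with holomorphic, nondegenerate data and with expansion parameter $\hbar\zeta^{e-k}$. Since $e-k\ge0$, its coefficients are holomorphic at $b$, and so are the $S_m$.

\smallskip
\noindent\emph{Base points.} In case (B1), the functions $\ell_jG_{ij}$ are holomorphic at $b$ by Case 1, and every $\ell_j$ has a pole. So $G_{ij}(b)=0$, and $S_m(b)=0$ by Lemma \ref{A1}. In case (B2), $S_m\in\C[\bm\ell,\Delta^{-1}]$ is regular at $\bm y_\sigma$, and its value there depends only on $\bm w$ and $\bm\kappa$. \qed

\section{Proof of Proposition \ref{prop:reg}}\label{appB}

Fix $p\in R$. We prove regularity for a class of series that is stable under variation of the integration chain.

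\subsection{Operations on amplitudes}

Differentiating \eqref{F} gives $\hbar\partial_t\cF[a]=\cF[\eta a]$. We also allow amplitudes that depend on $t$. Integration by parts gives
\begin{equation}\label{parts}
\cF[(t-T(\eta))\,a]=-\hbar\,\cF[\partial_\eta a].
\end{equation}
Let $f(t,\eta)$ be holomorphic near $(t(p),y(p))$, and let $a$ be independent of $t$. Dividing repeatedly by $t-T(\eta)$ and using \eqref{parts}, we get
\begin{equation}\label{reduce}
\cF[fa]=\cF\Big[f(T(\eta),\eta)\,a+\sum_{j\ge1}\hbar^jE^f_ja\Big],
\end{equation}
where the $E_j^f$ are differential operators with \emph{holomorphic} coefficients.

Let $\cN_{m,k}\subset\mathcal W$ be the space of elements for which $a_0,\dots,a_{m-1}$ are holomorphic and $a_m$ has a pole of order at most $k$. It is stable under $\hbar\partial_t$ and, by \eqref{reduce}, under multiplication by holomorphic functions of $t$. It is defined by the vanishing of certain Laurent coefficients. So it is also stable under differentiation and integration in parameters, and under locally uniformly convergent sums with bounded pole orders.

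\subsection{Sources}

Fix a small disc around $p$ and a point $z_0\ne p$ in it. A \emph{source} $\Lambda$ is a finite linear combination of functionals on $1$-forms of two kinds: integrals along paths in $C\setminus R$, and evaluations $\mathrm{ev}_{z'}:\alpha\mapsto(\alpha/dt)(z')$ at points $z'\neq p$ of the disc. Put $\Lambda_z=\Lambda+\int_{z_0}^z$. Define $P_0$ by \eqref{P}, with the path from $z_0$ to $z$ as the chain and with $t$ in place of $x$. For $z$ near $p$, set
\[
\psi_\Lambda(z)=\e^{S_0/\hbar}P_0\exp\bigg[\int_p^z\Lambda B+\sum_{\substack{g\ge0,\ n\ge1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\Lambda_z^{\otimes n}\omega_n^{(g)}\bigg].
\]
By (T1), $\psi_\Lambda\in\mathcal W$, and the pole order of each coefficient of its amplitude is bounded independently of $\Lambda$.

The term of $\psi_D$ with index $\bm m$ is a constant times $\e^{-t/2}\psi_\Lambda$, where $\Lambda$ is integration over $\gamma_{z_0}+\bm m\cdot\mathcal B$. The factor $\e^{-t/2}$ comes from replacing $x$ by $t$ in \eqref{P}. It therefore suffices to show that every $\psi_\Lambda$ is regular at $p$.

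\subsection{A linear system}

For $j=1,2$ define the following functions, which also depend on $z$:
\[
M_j(z_1,\dots,z_j)=\sum_{g,n\ge0}\frac{\hbar^{2g-2+n+j}}{n!}\,\frac{\Lambda_z^{\otimes n}\omega^{(g)}_{n+j}(\cdot,z_1,\dots,z_j)}{dt(z_1)\cdots dt(z_j)} .
\]
Write $t'=t(z')$ and put
\[
L_1(t')=M_1(z')+M_1(\bar z'),\qquad L_2(t')=M_2(z',\bar z')+M_1(z')M_1(\bar z').
\]
By (T2), $L_1$ and $L_2$ are holomorphic at $t'=t(p)$. Take a circle $\Gamma$ around $t(p)$, so small that $z_0$ and the poles of $\Lambda B$ lie outside the corresponding neighborhood of $p$. Let $z$ lie inside. The only singularity of $L_1$ and $L_2$ inside $\Gamma$ is then the pole at $t'=t$, which comes from
\[
M_1(z')=\frac1{t'-t}+Y+O(t'-t),\qquad Y=\partial_t\log\psi_\Lambda .
\]
Put $U=M_1(\bar z)$. The derivative of $M_1(z'')$ with respect to $t(z)$, at fixed $z''$, is $M_2(z,z'')$. Hence $\partial_tU=M_2(z,\bar z)+\partial_{t'}M_1(\bar z')|_{z'=z}$. Taking the constant terms of the Laurent expansions of $L_1$ and $L_2$ at $t'=t$, we obtain
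\begin{equation}\label{system}
Y+U=\frac1{2\pi\ii}\oint_\Gamma\frac{L_1(t')\,dt'}{t'-t},\qquad
\partial_tU+YU=\frac1{2\pi\ii}\oint_\Gamma\frac{L_2(t')\,dt'}{t'-t}.
\end{equation}

\subsection{Absence of poles}

Suppose that some $\psi_\Lambda$ is not regular. Let $m$ be the smallest index for which some $a_m$ has a pole, and let $k\ge1$ be the largest order of such a pole over all sources. Then every $\psi_\Lambda$ lies in $\cN:=\cN_{m,k}$. Choose $\Lambda$ attaining the order $k$, and write $\psi=\psi_\Lambda=\cF[a]$.

Let $\delta_{z'}$ denote the derivative with respect to $\Lambda$ in the direction $\mathrm{ev}_{z'}$. For $z'$ over $\Gamma$, the definition of $\psi_\Lambda$ gives
\[
\delta_{z'}\log\psi=M_1(z')-\frac{y(z')}\hbar-c(z'),\qquad
\delta_{z'}\delta_{\bar z'}\log\psi=M_2(z',\bar z')-\widetilde c(z'),
\]
where $c$ and $\widetilde c$ are independent of $z$ and $\hbar$. All derivatives of $\psi_\Lambda$ with respect to $\Lambda$ lie in $\cN$. Consider the holomorphic functions $\alpha_1(t')=y(z')+y(\bar z')$ and $\alpha_2(t')=y(z')y(\bar z')$. We conclude that
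\[
\hbar L_1(t')\psi-\alpha_1(t')\psi\in\hbar\cN,\qquad
\hbar^2L_2(t')\psi-\alpha_2(t')\psi\in\hbar\cN .
\]
Insert this into \eqref{system}, and put $\widetilde\psi=\hbar U\psi$. This gives
\[
\hbar\partial_t\psi+\widetilde\psi-\alpha_1(t)\psi\in\hbar\cN,\qquad
\hbar\partial_t\widetilde\psi-\alpha_2(t)\psi\in\hbar\cN .
\]
Eliminating $\widetilde\psi$, we find
\begin{equation}\label{second}
\cF\big[(\eta^2-\alpha_1(t)\eta+\alpha_2(t))\,a\big]=\hbar^2\partial_t^2\psi-\alpha_1\hbar\partial_t\psi+\alpha_2\psi\in\hbar\cN .
\end{equation}

The quadratic polynomial vanishes on $t=T(\eta)$, so it equals $(t-T(\eta))f(t,\eta)$ with $f$ holomorphic. At $t=t(p)$ it is $(\eta-y(p))^2$, and $T(\eta)-t(p)$ also has a zero of order exactly two. So $f$ is a unit. By \eqref{parts} and \eqref{second},
\[
\cF[f\,\partial_\eta a+(\partial_\eta f)\,a]\in\cN .
\]
By \eqref{reduce}, the coefficient of $\hbar^m$ in the amplitude of this element is $f(T(\eta),\eta)\,\partial_\eta a_m$ plus terms with poles of order at most $k$. It therefore has a pole of order exactly $k+1$. This contradicts the definition of $\cN$. \qed

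\end{document}
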